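# I/O-Efficient Range Skyline in Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A *range skyline query* specifies an axis-parallel box $Q$ and asks for the maxima of $P\cap Q$, where $P$ is a stored set of $n$ points in $\mathbb R^d$. In the plane, this problem is known to be as hard as orthogonal range reporting and no harder. We determine its space exponent in every constant dimension. For block size $B$, let

$$
S_d(n,B)=\begin{cases} n/B & d\le 3,\\ n^2\,(n/B)^{1/3} & d=4,\\ n^{\lfloor d/2\rfloor}\,(n/B) & d\ge 5.\end{cases}
$$

- For every $\epsilon>0$, a structure of $O(n^\epsilon S_d(n,B))$ blocks answers a query in $O(\log_B n+k/B)$ I/Os, where $k$ is the output size.
- This is optimal up to the factor $n^\epsilon$ in the indexability model. Reporting $O(B)$ points in $t$ I/Os requires $S_d(n,B)/(t\log n)^{O(1)}$ blocks, provided that $B$ and $n/B$ exceed a fixed power of $t\log n$.
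- For $d\ge3$, the same quantity is a lower bound on the number of blocks written *per update*. Above the plane, no dynamic structure with fast queries is substantially better than rebuilding after every update.

The exponent $7/3$ in four dimensions is also tight on a pointer machine. Its upper bound rests on a new estimate for the number of corners in a union of four-dimensional staircases.

## 1 Introduction

For $p,q\in\mathbb R^d$, write $p\le q$ if $p_j\le q_j$ for every $j$. If also $p\ne q$, then $q$ *dominates* $p$. The *skyline* of a set consists of its points that no other point of the set dominates. A set equal to its skyline is an *antichain*.

Given a set $P$ of $n$ points and a box $Q=[\ell,u]=\prod_j[\ell_j,u_j]$, a range skyline query reports the skyline of $P\cap Q$. Equivalently,

$$
p\in P\cap Q \text{ is reported}\iff \text{no } q\in P\setminus\{p\}\text{ satisfies } p\le q\le u. \tag{1}
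$$

We work in the external memory model [2], with blocks of $B\le n$ words and a memory that holds a sufficiently large constant number of blocks. Space is counted in blocks and cost in I/Os. We call a structure *I/O-efficient* if its query cost is $\log^{O(1)}n+O(k/B)$.

Our external memory lower bounds use the *indexability model* [12]. There, a block stores at most $B$ points, and a query pays only for a set of blocks that together contain its answer.

Throughout, $d$ and $\epsilon>0$ are constants, logarithms are binary, and $[m]=\{0,\dots,m-1\}$. We assume that no two points share a coordinate. Ties can be broken by the lexicographic order of the points, which preserves both dominance and the subsets cut out by boxes.

### 1.1 Motivation

The skyline lists the items that cannot be improved in one criterion without a loss in another. The box expresses the user's constraints. Selection problems often have more than two criteria, so it is natural to ask how many criteria an index can support with a worst-case guarantee.

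Orthogonal range reporting suggests an optimistic answer. It has I/O-efficient structures of near-linear size in every constant dimension [1]. Moreover, Kejlberg-Rasmussen, Tao, Tsakalidis, Tsichlas and Yoon [15] showed that planar range skyline and planar range reporting have the same complexity under a linear space budget.

One might therefore expect each further criterion to cost a few logarithmic factors. We show that this holds for the third criterion on static data. It fails polynomially for the fourth criterion, and already for the third when the data change.

### 1.2 Previous Results

**Range skyline in the plane.** Overmars and van Leeuwen [18] maintained a planar skyline under updates. Brodal and Tsakalidis [6] supported arbitrary rectangles with $O(n\log n)$ space, $O(\log^2 n+k)$ query time and $O(\log^2n)$ update time. Brodal and Larsen [5] gave faster static structures on the word RAM.

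In external memory, [15] gave linear-size structures with optimal cost for top-open queries, and with cost $O((n/B)^\epsilon+k/B)$ for arbitrary rectangles. That paper proved that a polynomial term is necessary for linear space in the indexability model. It also proved an $\Omega(n\log n/\log\log n)$ space bound on a pointer machine. Its dynamic top-open structure, attached to the nodes of a binary range tree, gives an I/O-efficient planar structure with near-linear space and polylogarithmic amortized update cost.

**Higher dimensions.** Papadias et al. [19] answer skyline queries with an R-tree, without a useful worst-case bound. Sheng and Tao [21] compute a skyline from scratch in external memory. Rahul and Janardan [20] give internal memory structures and a hardness result for a variant with separate range and dominance attributes. Jin and Xu [13] prove conditional lower bounds for maintaining the *number* of skyline points.

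For reporting with $d\ge3$, we know of no published I/O-efficient structure, and of no published unconditional lower bound that rules out near-linear space.

**Techniques that we use.** Range trees of large fan-out go back to Bentley and Maurer [3], and charging a search to its output goes back to Chazelle [7]. We use the bound on maximal empty orthants from [4, 14] and the sampling method of Clarkson and Shor [10]. Our lower bounds finish with standard arguments about answers with small intersections [8, 9, 12], applied to the polynomial set systems of [17]. Encoding set systems by staircases is familiar from reductions such as those in [13, 14].

The new ingredients are the geometric construction of Section 5.1 and the four-dimensional structure of Section 4, in particular its corner bound (Lemma 4).

### 1.3 Our Results

| dimension | space (blocks) | query | space lower bound | update lower bound |
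|---|---|---|---|---|
| $3$ | $O(n/B)$ | $O(n^\epsilon+k/B)$ | – | – |
| $3$ | $O((n/B)\log^9 n)$ | $O(\log^9 n+k/B)$ | $\Omega(n/B)$ | $\tilde\Omega(n/B)$ |
| $3$ | $O(n^{1+\epsilon}/B)$ | $O(\log_B n+k/B)$ | $\Omega(n/B)$ | $\tilde\Omega(n/B)$ |
| $4$ | $O(n^{2+\epsilon}(n/B)^{1/3})$ | $O(\log_B n+k/B)$ | $\tilde\Omega(n^2(n/B)^{1/3})$ | $\tilde\Omega(n^2(n/B)^{1/3})$ |
| $d\ge5$ | $O(n^{\lfloor d/2\rfloor+1+\epsilon}/B)$ | $O(\log_B n+k/B)$ | $\tilde\Omega(n^{\lfloor d/2\rfloor+1}/B)$ | $\tilde\Omega(n^{\lfloor d/2\rfloor+1}/B)$ |

*Table 1: Our results. The lower bounds apply to every I/O-efficient structure in the indexability model, when $B$ and $n/B$ exceed a suitable power of $\log n$. The notation $\tilde\Omega$ hides polylogarithmic factors.*

**Static range skyline.** Theorems 1–3 give the structures, and Theorem 4 gives the matching lower bound. For $d=1,2,3,\dots$, the exponent of $n$ is

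$$1,\ 1,\ 1,\ \tfrac73,\ 3,\ 4,\ 4,\ 5,\ 5,\ \dots$$

The lower bound loses only a polynomial in the query cost. For example, if $d=4$ and $B=\sqrt n$, even $n^2$ blocks leave a query that needs $n^{\Omega(1)}$ I/Os to report $O(B)$ points.

The value $7/3$ arises as follows. An antichain can occupy about $g^3$ cells of a $g\times g\times g\times g$ grid. A four-dimensional query can choose one of these cells and, independently, two of about $n/g$ filters on its contents. This gives $(n/g)^2g^3$ very different answers. The count is largest when each cell holds about a block of points, that is, when $g=(n/B)^{1/3}$.

**Dynamic range skyline.** For $d\ge3$, Theorem 5 shows that an average update must write almost as many blocks as the whole static structure occupies. For $d\ge4$, this is polynomially more than the size of the input.

**Pointer machine.** In four dimensions, space $O(n^{7/3+\epsilon})$ gives query time $O(\log n+k)$. Space $O(n^{7/3-\epsilon})$ does not even give query time $n^{o(1)}+o(k\log n)$ (Theorem 6).

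**Scope.** As in [15], the lower bounds assume that points are stored uncoded. Coding has recently been used to speed up external sorting [16], and we make no claim about coded structures. We do not optimize preprocessing cost, and we do not determine the pointer machine exponent for $d\ge5$.

## 2 Three-Dimensional Structure

We replace coordinates by their ranks, so that $P\subseteq[n]^d$. Each stored point keeps its original coordinates. One B-tree per axis translates a query in $O(\log_B n)$ I/Os.

### 2.1 Canonical Boxes

Build a complete $f$-ary tree of height $h=\lceil\log_f(n+1)\rceil$ over $[f^h]$. The root has level 0, and each node is identified with the interval of its leaves. A *run* of level $\lambda\ge1$ is a union of consecutive sibling nodes of level $\lambda$.

Every value lies in at most $\mu=f^2h$ runs, and every interval is a disjoint union of at most $\nu=2h$ runs. A *canonical box* is a product of runs. Unless stated otherwise, $f=\lceil n^\delta\rceil$ for a constant $\delta$ much smaller than $\epsilon$. Thus $\mu=O(n^{2\delta})$ and $\nu=O(1)$.

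**Lemma 1.** *Consider $m$ points in $[n+1]^D$, for constant $D$, each labelled with a point of $P$. In $O(\mu^Dm)$ words we can store, for every nonempty canonical box, the list of its distinct labels. Given any box, $O(\nu^D)$ I/Os suffice to do the following:*

- *partition it into at most $\nu^D$ canonical boxes, and locate their lists and the lengths of these lists;*
- *test it for emptiness, and find the maximum of each coordinate in it.*

*If all labels are distinct, or if $\nu=O(1)$, its $k$ distinct labels can be reported in $O(\nu^D+k/B)$ I/Os.*

*Proof.* Each point lies in at most $\mu^D$ canonical boxes. Sort every list, and pack the lists into one array. A perfect hash table [11] maps each nonempty canonical box to the position and length of its list and to its coordinate maxima.

If the labels are distinct, the lists found by a query are disjoint, and we scan them. If $\nu=O(1)$, there are $O(1)$ lists, each of length at most $k$, and we merge them. ∎

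All our structures include Lemma 1 on $P$ itself.

### 2.2 Classifying the Dominating Points

Let $C=I_1\times\dots\times I_d\subseteq Q$ be a canonical box, with upper corner $\gamma\le u$. For $q\in P$, define

$$\mathrm{hi}(q)=\{j: q_j>\gamma_j\}.$$

For $p\in C$, we have $p\le q\le u$ exactly when

$$
p_j\le q_j\ \text{ for } j\notin \mathrm{hi}(q),\qquad q_j\le u_j\ \text{ for } j\in \mathrm{hi}(q). \tag{2}
$$

So each coordinate of $q$ is compared with $p$ or with $u$, but never with both. Define

$$
\tau_j(p)=\min\{q_j: q\ge p,\ \mathrm{hi}(q)=\{j\}\},\qquad
\theta_j=\max\{q_j: q\le u,\ \mathrm{hi}(q)=\{1,\dots,d\}\setminus\{j\}\},
$$

where $q$ ranges over $P$, an empty minimum is $n$, and an empty maximum is $-1$. The values $\tau_j(p)$ depend only on $C$ and $p$. Each $\theta_j$ is found by one coordinate-maximum query on $P$.

By (2), the points $q$ with $|\mathrm{hi}(q)|=0,\ 1,\ d-1,\ d$ fail to disqualify $p$ in (1) exactly when, respectively:

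- **(C1)** $p$ is on the skyline of $P\cap C$;
- **(C2)** $u_j<\tau_j(p)$ for all $j$;
- **(C3)** $p_j>\theta_j$ for all $j$;
- **(C4)** the box $\prod_j(\gamma_j,u_j]$ contains no point of $P$.

### 2.3 Final Three-Dimensional Structure

For $d=3$, the four cases above are exhaustive.

**Structure.** For each nonempty canonical box $C$, map every point $p$ on the skyline of $P\cap C$ to the six-dimensional point $(p,\tau(p))$ with label $p$. Store these points by Lemma 1. The total size is $O(\mu^9n)$ words.

**Query.** Partition $Q$ into at most $\nu^3$ canonical boxes. For each box, test (C4) and compute $\theta$. If (C4) holds, conditions (C2) and (C3) form one six-dimensional box query, which returns exactly the answer points in that canonical box. The total cost is $O(\log_Bn+\nu^9+k/B)$.

Taking $f=\lceil n^\delta\rceil$ or $f=2$ gives the first two bounds below. For the third, take $f=\lceil n^\delta\rceil$ and allow only runs that consist of a single node. Then we may use $\mu=h$ and $\nu=2fh$. Smaller dimensions reduce to $d=3$ by repeating a coordinate.

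**Theorem 1.** *For $d\le3$, range skyline queries can be answered with each of the following combinations of space and query cost:*

1. *$O(n^{1+\epsilon}/B)$ blocks and $O(\log_Bn+k/B)$ I/Os;*
2. *$O((n/B)\log^9n)$ blocks and $O(\log^9n+k/B)$ I/Os;*
3. *$O(n/B)$ blocks and $O(n^\epsilon+k/B)$ I/Os.*

## 3 Structure for Five or More Dimensions

For $d\ge5$, a direct construction will turn out to be optimal. We use the following fact [4, 14]. Given at most $n$ points in general position in $\mathbb R^d$, there are $O(n^{\lfloor d/2\rfloor})$ inclusion-maximal orthants $\prod_j(-\infty,a_j)$, with $a_j\in\mathbb R\cup\{\infty\}$, that contain none of the points.

**Structure.** For $p\in P$, consider the set of $u\in[n]^d$ with $u\ge p$ for which no $q\in P\setminus\{p\}$ satisfies $p\le q\le u$. Let $v$ be a maximal element of this set. Setting $a_j=v_j+1$, or $a_j=\infty$ when $v_j=n-1$, gives a maximal orthant that avoids all the points dominating $p$. Hence $p$ has $O(n^{\lfloor d/2\rfloor})$ such elements $v$. Store all the $2d$-dimensional points $(p,v)$, with label $p$, by Lemma 1.

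**Query.** By (1), $p$ is an answer point exactly when $p\in Q$ and some stored $(p,v)$ has $v\ge u$. We report the distinct labels in this $2d$-dimensional box.

**Theorem 2.** *For every $d$, there is a structure of $O(n^{\lfloor d/2\rfloor+1+\epsilon}/B)$ blocks that answers range skyline queries in $O(\log_Bn+k/B)$ I/Os.*

## 4 Four-Dimensional Structure

For $d=4$, Theorem 2 uses cubic space. We now reduce the exponent to $7/3$. Section 4.1 removes conditions (C3) and (C4). Sections 4.2 and 4.3 bound the number of corners that must be stored, and Section 4.4 assembles the structure.

### 4.1 Reduction to Clean Boxes

Call a canonical box $C\subseteq Q$ *clean* if (C4) holds and every point of $P\cap C$ satisfies (C3).

**Lemma 2.** *In $O(1)$ I/Os we can find $O(1)$ disjoint clean boxes that together contain all the answer points.*

*Proof.* Partition $Q$ into $O(1)$ canonical boxes, and process each box $C=\prod_j I_j$ as follows. If (C4) fails, discard $C$. Otherwise compute $\theta$. All the answer points of $C$ lie in $\prod_j (I_j\cap(\theta_j,\infty))$.

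Let $\lambda_j$ be the level of $I_j$. The suffix $I_j\cap(\theta_j,\infty)$ is a disjoint union of at most one run of each level $\lambda_j,\dots,h$. The run of level $\lambda_j$, if present, ends at $\gamma_j$. Form all products of these runs.

The product that uses level $\lambda_j$ on every axis, if it exists, still has upper corner $\gamma$. It therefore has the same $\theta$, and is clean. Every other product has a larger sum of levels than $C$, and we process it recursively. The recursion has depth at most $4h$ and branching at most $h^4$, and both are constants. ∎

Fix a nonempty canonical box $C$, and let $A$ be the skyline of $P\cap C$. From now on, $J$ ranges over the six two-element subsets of $\{1,2,3,4\}$, and $\bar J$ is its complement. We write $q_J$ for the projection of $q$ on the axes in $J$. The *blockers of type $J$* are the points of

$$W_J=\{q\in P:\ q_j\in I_j \text{ for } j\in J,\ \ q_j>\gamma_j\text{ for } j\in\bar J\}.$$

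A blocker $q\in W_J$ *applies to* $p$ if $q_J\ge p_J$. It is *active at* $u$ if $q_{\bar J}\le u_{\bar J}$. By Section 2.2, when $C$ is clean its answer points are exactly the points $p\in A$ that satisfy (C2) and to which no active blocker applies.

A blocker *covers* a set $Y\subseteq A$ if it applies to all of its points. It *splits* $Y$ if it applies to some but not all of them. For a family $V$ of subsets $V_J\subseteq W_J$, put

$$\Pi(V)=\sum_J|V_J|\,|V_{\bar J}|.$$

### 4.2 A Hierarchy of Cells

**Lemma 3.** *Let $X\subseteq A$ be nonempty, and let $V_J\subseteq W_J$. There are nested partitions of $X$ into nonempty cells, at levels $0,1,\dots,O(\log n)$, such that:*

1. *level 0 has the single cell $X$, every cell has at most 16 children, and the cells of the last level are singletons;*
2. *level $\lambda$ has at most $4g^3$ cells, where $g=2^\lambda$;*
3. *each cell of level $\lambda$ is split by at most $8|V_J|/g$ members of $V_J$, for every $J$.*

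*Proof.* On axis $j$, give each point of $X$ the weight $1/|X|$. For each of the three types $J\ni j$, give each member of $V_J$ the weight $1/|V_J|$. For $p\in X$, let $F_j(p)<4$ be the total weight at coordinates smaller than $p_j$. At level $\lambda$, group the points by their index vector

$$\big(\lfloor gF_j(p)/4\rfloor\big)_{j=1}^4\in[g]^4 .$$

These partitions are nested, and each cell has at most 16 children.

If $p$ and $p'$ share a cell and $p_j<p'_j$, the interval $[p_j,p'_j)$ has weight less than $4/g$. Since this interval carries the weight of $p$, all cells are singletons once $g\ge4|X|$. This proves (1).

Suppose $q\in V_J$ splits a cell. Then for some $j\in J$, the coordinate $q_j$ is at least the smallest $j$-coordinate of the cell and less than the largest. Each of the two axes accounts for at most $4|V_J|/g$ such blockers. This proves (3).

Finally, if the index vectors of two cells differed by $(s,s,s,s)$ with $s\ge1$, the points of one cell would dominate those of the other. As $X$ is an antichain, each diagonal of $[g]^4$ holds at most one cell. There are $g^4-(g-1)^4\le4g^3$ diagonals, which proves (2). ∎

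### 4.3 Counting Corners

Fix subsets $V_J\subseteq W_J$. The *region* of $p\in A$ is

$$R_p=\{u\in\mathbb Z^4:\ \gamma_j\le u_j<\tau_j(p)\text{ for all }j,\text{ and no member of any }V_J\text{ that applies to }p\text{ is active at }u\}.$$

If $v\in R_p$ and $\gamma\le u\le v$, then $u\in R_p$. A *corner* of $R_p$ is a maximal element. Given $X\subseteq A$ and $p\in X$, a corner of $R_p$ is *private in $X$* if it lies in the region of no other point of $X$.

One region can have a quadratic number of corners. The next lemma shows that the quadratic term for private corners grows only with the cube root of the number of regions.

**Lemma 4.** *The number of corners that are private in $X$ is $O\big(n|X|+\Pi(V)\,|X|^{1/3}\big)$.*

*Proof.* A private corner $v$ of $R_p$ is maximal in $\bigcup_{p'\in X}R_{p'}$. Indeed, if $v\le v'\in R_{p'}$, then $v\in R_{p'}$. This gives $p'=p$, and so $v'=v$. In particular,

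$$\text{no two distinct private corners agree in three coordinates.}\tag{3}$$

*The graph of a corner.* Let $v$ be a corner of $R_p$, and consider an axis $j$. Increasing $v_j$ by one leaves $R_p$. Either $v_j=\tau_j(p)-1$, or the increase activates a blocker $q\in V_J$ that applies to $p$. In the latter case, $\bar J=\{j,j'\}$ for some $j'$, with $q_j=v_j+1$ and $q_{j'}\le v_{j'}$.

Whenever $v_j\ne\tau_j(p)-1$, choose one such $q$ as the *witness* of $j$, and draw an arc $j\to j'$. Because $v\in R_p$,

$$v_j=\min\{q_j:\ q\in V_J\text{ applies to }p,\ q_{j'}\le v_{j'}\}-1.$$

Thus $p$ and $v_{j'}$ determine $v_j$.

We obtain a loop-free graph on the four axes with out-degree at most one. The corner $v$ is determined by $p$, this graph, and one coordinate from each cycle. There are $O(1)$ graphs, so the corners with at most one cycle number $O(n|X|)$.

Every remaining corner has two cycles of length two, on complementary pairs of axes. It has two witnesses in some $V_J$ and two in $V_{\bar J}$, and all four apply to $p$.

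*Steps.* Let $V'\subseteq V_J$, and let $\bar J=\{j,j'\}$. Call $y=(y_j,y_{j'})$ a *step* of $V'$ if:

- no $q\in V'$ has $q_{\bar J}\le y$;
- some $q\in V'$ has $q_j=y_j+1$ and $q_{j'}\le y_{j'}$; and
- some $q'\in V'$ has $q'_{j'}=y_{j'}+1$ and $q'_j\le y_j$.

We say that $q$ and $q'$ witness the step. Two distinct steps of $V'$ cannot agree in a coordinate, since a witness of the smaller would violate the first condition for the larger. Hence a blocker witnesses at most two steps of $V'$.

*Charging corners to cells.* Apply Lemma 3 to $X$ and $V$. Let $v$ be a private corner of $R_p$ with two cycles. Descend through the cells that contain $p$. Stop at the first cell $\Delta$ that is covered by both witnesses of one of the two types, and call that type $J$. Such a cell exists, because the last cell is $\{p\}$. Charge $v$ to $(\Delta,J)$.

Let $V'$ be the set of members of $V_J$ that cover $\Delta$. This set depends only on $(\Delta,J)$. All its members apply to $p$, and it contains the two witnesses of type $J$. Therefore $v_{\bar J}$ is a step of $V'$.

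Suppose $\Delta$ has level $\lambda\ge1$, and let $g=2^\lambda$. We did not stop at the parent of $\Delta$. So each of the two types has a witness that fails to cover the parent. This witness applies to $p$, and hence splits the parent. By Lemma 3, the parent is split by at most $16|V_J|/g$ members of $V_J$, and by at most $16|V_{\bar J}|/g$ members of $V_{\bar J}$.

It follows that there are at most $32|V_J|/g$ possibilities for the step $v_{\bar J}$. The splitting witness of type $\bar J$ fixes one of the two coordinates of $v_J$, in at most $32|V_{\bar J}|/g$ ways. The same two bounds hold trivially for $\lambda=0$. Three coordinates of $v$ are now fixed, so by (3) the pair $(\Delta,J)$ is charged $O(|V_J||V_{\bar J}|/g^2)$ times.

Level $\lambda$ has at most $\min(|X|,4g^3)$ cells. The total charge is therefore

$$O(\Pi(V))\sum_{g=1,2,4,\dots}\min\big(|X|/g^2,\ 4g\big)=O\big(\Pi(V)\,|X|^{1/3}\big),$$

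because the terms decrease geometrically on both sides of $g=|X|^{1/3}$. ∎

Now order the points of $X$, and fix an integer $\kappa\ge1$. For a corner $v$ of $R_p$, say that the pair $(p,v)$ is *kept* if $p$ is among the first $\kappa$ points of $X$ whose regions contain $v$.

**Lemma 5.** *For some order of $X$, the number of kept pairs is $O\big(n|X|+\Pi(V)\,\kappa^{2/3}|X|^{1/3}\big)$. For every order and every $u$, each of the first $\kappa$ points $p\in X$ with $u\in R_p$ has a kept pair $(p,v)$ with $v\ge u$.*

*Proof.* The *depth* of a pair $(p,v)$ is the number of points of $X$ whose regions contain $v$. For $s\ge2$, let $N_s$ be the number of pairs of depth at most $s$.

Sample each point of $X$ independently with probability $1/s$, leaving the blockers and regions unchanged. A pair of depth at most $s$ gives a private corner of the sample with probability at least $s^{-1}(1-1/s)^{s-1}\ge1/(3s)$. Distinct pairs give distinct private corners. Lemma 4 and the concavity of the cube root yield

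$$N_s\le 3s\cdot O\big(n|X|/s+\Pi(V)(|X|/s)^{1/3}\big)=O\big(n|X|+\Pi(V)\,s^{2/3}|X|^{1/3}\big).$$

In a uniformly random order, a pair of depth $s$ is kept with probability $\min(1,\kappa/s)$. The expected number of kept pairs is thus at most $\sum_{i\ge0}2^{-i}N_{2^{i+1}\kappa}$. This sum is dominated by a geometric series and has the claimed size.

For the second statement, take any corner $v\ge u$ of $R_p$. Every region that contains $v$ also contains $u$. So fewer than $\kappa$ points before $p$ have regions containing $v$. ∎

### 4.4 Final Four-Dimensional Structure

Set $\beta=B\lceil\log n\rceil$ and $\kappa=\nu^4\beta+1=O(B\log n)$.

**Structure.** For each nonempty canonical box $C\subseteq[n]^4$, build the hierarchy of Lemma 3 for $A$ and $W$. A hash table maps $C$ to its root cell. Each cell $\Delta$ stores pointers to its children and the maximum of each coordinate over its points.

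Let $V^\Delta_J$ be the set of members of $W_J$ that split $\Delta$. Define the regions of the points of $\Delta$ using only these blockers, and order $\Delta$ as in Lemma 5. For every kept pair $(p,v)$, store the point $v$ with label $p$ in a structure of Lemma 1 attached to $\Delta$.

**Query.** Find the clean boxes by Lemma 2, and visit the root cell of each nonempty one. A visit to a cell $\Delta$ proceeds as follows.

1. Test whether an active blocker covers $\Delta$. For type $J$, this is an emptiness query on $P$ with the box $\prod_{j\in J}[\max_{p\in\Delta}p_j,\gamma_j]\times\prod_{j\in\bar J}(\gamma_j,u_j]$. If such a blocker exists, return.
2. In the structure of $\Delta$, locate the at most $\nu^4$ lists for the box $\{v: v\ge u\}$, and read their lengths.
3. If some list has more than $\beta$ entries, visit the children of $\Delta$. Otherwise, merge the lists and report their distinct labels.

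If Step 1 returns, $\Delta$ has no answer point. Otherwise only the blockers that split $\Delta$ matter, and its answer points are exactly those with $u\in R_p$. In particular, every label in the located lists is an answer point.

Suppose all the lists have at most $\beta$ entries. Then they hold fewer than $\kappa$ labels in total. By Lemma 5, they include the first $\kappa$ answer points of $\Delta$, or all of them if there are fewer. Hence there are fewer than $\kappa$, and all are reported. The algorithm is therefore correct.

A cell whose children are visited contains more than $\beta$ answer points. The cells of one level are disjoint, so there are $O((k/\beta)\log n)=O(k/B)$ such cells. Thus $O(1+k/B)$ cells are visited.

Steps 1 and 2 cost $O(1)$ I/Os per cell. A merge that reports $k'$ points costs $O(1+k'/B)$ I/Os. Including the translation to ranks, a query costs $O(\log_Bn+k/B)$ I/Os.

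**Space.** Consider level $\lambda$ of the hierarchy of $C$, and let $g=2^\lambda$. Lemma 3 gives $\Pi(V^\Delta)\le64\,\Pi(W)/g^2$ for each of its cells. It also gives, by Hölder's inequality,

$$\sum_\Delta|\Delta|^{1/3}\le(4g^3)^{2/3}|A|^{1/3}.$$

The powers of $g$ cancel. By Lemma 5, the level has $O\big(n|A|+\Pi(W)\,\kappa^{2/3}n^{1/3}\big)$ kept pairs.

Next we sum over $C$. We have $\sum_C|A|\le\mu^4n$. The size of $W_J$ is at most the number of points of $P$ whose $J$-projection lies in the $J$-projection of $C$. These numbers sum to at most $\mu^2n$ over all planar canonical boxes. Since $C$ is determined by its projections on $J$ and $\bar J$,

$$\sum_C|W_J||W_{\bar J}|\le(\mu^2n)^2.$$

There are $O(\log n)$ levels, and each kept pair takes $O(\mu^4)$ words. The total is

$$O\big(\mu^8\,n^{7/3}\kappa^{2/3}\log n\big)=O\big(n^{7/3+\epsilon}B^{2/3}\big)$$

words. Dividing by $B$ gives the following theorem.

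**Theorem 3.** *For $d=4$, there is a structure of $O(n^{2+\epsilon}(n/B)^{1/3})$ blocks that answers range skyline queries in $O(\log_Bn+k/B)$ I/Os.*

## 5 Lower Bounds

We construct inputs with almost $S_d(n,B)$ queries whose answers contain nearly disjoint sets of $\Theta(B)$ points. A block can then serve only a few of these queries.

### 5.1 The Hard Inputs

The input encodes a table. A query selects one row, and sets $r$ *switches* that decide which columns are visible. We take $r=0$ for $d=3$, and $r=\lfloor d/2\rfloor$ for $d\ge4$.

A *column* is a pair of labels $(a,a')$ from a given set $\mathcal C\subseteq[D]\times[D]$. For $d=3$, the second label is always 0. For each switch $e\in\{1,\dots,r\}$ and each $i\in[m]$, we are given a set $T_{e,i}\subseteq[D]$. A *setting* $(i_1,\dots,i_r)\in[m]^r$ *opens* the column $(a,a')$ if

$$a'\in T_{1,i_1}\qquad\text{and}\qquad a\in T_{e,i_e}\ \text{ for all } e\ge2.$$

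For $d=3$ there is one setting, and it opens every column.

**Lemma 6.** *Let $d\ge3$ and $g\ge1$. There is a set of $Z$ rows, with $g^3/4\le Z\le g^3$ if $d=4$ and $Z=g$ otherwise, and a point set in $\mathbb R^d$ with the following properties.*

1. *It has one data point for each row and column. Its other points are called auxiliary. They number $O(Dgm)$ if $d=4$, and $O(D(g+m))$ otherwise.*
2. *For each row and setting there is a query whose answer consists of the data points of that row in the open columns, together with $O(D)$ auxiliary points.*
3. *For any $T\subseteq[D]$, adding at most $D$ auxiliary points closes the columns with $a\notin T$ in all these queries, and affects no other data point.*
4. *Suppose $d=4$ and all $|T_{e,i}|\le\sigma$, where $\sigma\ge1$. Then there are at most $4\sigma gm$ auxiliary points, and at most $8\sigma$ in any answer. All queries have $\ell=(-\infty,\dots,-\infty)$.*

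*Proof.* Group the axes into pairs $(1,2),(3,4),\dots$, called pair 1, pair 2, and so on. For an integer $a$ and offsets $\xi,\xi'\in[g]$, let

$$\mathrm{pos}(a;\xi,\xi')=(ga+\xi,\ -ga+\xi').$$

Then $\mathrm{pos}(a;\xi,\xi')\le\mathrm{pos}(b;\eta,\eta')$ holds exactly when $a=b$, $\xi\le\eta$ and $\xi'\le\eta'$. We omit the offsets when both are zero.

For $T\subseteq[D]$, the *caps* of $T$ are the planar points

$$(ga_2+g-1,\ -ga_1+g-1),$$

one for each maximal interval $[a_1,a_2]$ of $[D]\setminus T$. Some cap is $\ge\mathrm{pos}(a;\xi,\xi')$ exactly when $a\notin T$. There are at most $\min(D,|T|+1)$ caps.

Let $H=g(D+m)+1$, and define

$$\mathrm{sel}(i;\xi,\xi')=(2H,2H)+\mathrm{pos}(i;\xi,\xi').$$

Its coordinates exceed $H$. The coordinates of all caps and data points will be at most $H$.

*Switches.* Data points will carry $a$ on pair 1 and $a'$ on pair 2. Accordingly, switch 1 *acts on* pair 2, and every other switch acts on pair 1. Note that switch $e$ never acts on pair $e$.

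For each $e$, each $i\in[m]$ and each cap of $T_{e,i}$, create an auxiliary point with the following coordinates:

- the cap, on the pair on which switch $e$ acts;
- $\mathrm{sel}(i)$, on pair $e$;
- $(H,H)$, on every other pair;
- 0 on the last axis, if $d$ is odd.

In every query, $u$ will have the form $\mathrm{sel}(i_e;\cdot,\cdot)$ on pair $e$. Among the points of switch $e$, the query box then contains exactly those with $i=i_e$. Together, the switch points in the box dominate exactly the data points of the closed columns.

It remains to place the data points and select a row. In each case below, the data points are distinct and have the same coordinate sum, so they form an antichain.

*Case $d\ge6$.* The rows are $\rho\in[g]$, and the data points are

$$\big(\mathrm{pos}(a),\ \mathrm{pos}(a'),\ \rho,\ -\rho,\ 0,\dots,0\big).$$

Take $u=(\mathrm{sel}(i_1),\dots,\mathrm{sel}(i_r))$, followed by 0 if $d$ is odd. Let $\ell$ be $(\rho,-\rho)$ on pair 3 and $-\infty$ elsewhere. The box contains the data points of row $\rho$ only, and $\ell$ excludes no auxiliary point.

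*Case $d\in\{3,5\}$.* The rows are again $\rho\in[g]$. We give the coordinates for $d=5$; for $d=3$, delete the middle pair. The data points are

$$\big(\mathrm{pos}(a;\rho,0),\ \mathrm{pos}(a'),\ -\rho\big).$$

For $a\in[D]$ and $1\le w<g$, add the auxiliary point

$$\big(\mathrm{pos}(a;w-1,0),\ H,\ H,\ w\big).$$

Take $u=(\mathrm{sel}(i_1),\mathrm{sel}(i_2),\rho)$, or $u=(H,H,\rho)$ if $d=3$. Let $\ell$ be $-\rho$ on the last axis and $-\infty$ elsewhere.

The box contains the rows $0,\dots,\rho$ and the new auxiliary points with $w\le\rho$. These points dominate exactly the rows smaller than $\rho$. For a fixed $a$ they form a chain, so at most $D$ of them are reported.

*Case $d=4$.* The rows are the vectors $\xi\in[g]^4$ with the most frequent coordinate sum. There are between $g^3/4$ and $g^3$ of them. The data points are

$$\big(\mathrm{pos}(a;\xi_1,\xi_2),\ \mathrm{pos}(a';\xi_3,\xi_4)\big).$$

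For $i\in[m]$, $a\in T_{2,i}$ and $1\le w<g$, add the two auxiliary points

$$\big(\mathrm{pos}(a;w-1,g-1),\ \mathrm{sel}(i;w,0)\big),\qquad \big(\mathrm{pos}(a;g-1,w-1),\ \mathrm{sel}(i;0,w)\big).$$

Do the same for the labels in $T_{1,i}$, with the two pairs of axes exchanged. The query for row $\xi$ has no lower bounds, and has

$$u=\big(\mathrm{sel}(i_1;\xi_3,\xi_4),\ \mathrm{sel}(i_2;\xi_1,\xi_2)\big).$$

A point of the first displayed form is in the box exactly when $i=i_2$ and $w\le\xi_1$. In an open column, such points dominate the data point of row $\xi'$ exactly when $\xi'_1<\xi_1$. The other three families do the same for the other three coordinates of $\xi'$. So row $\xi'$ survives exactly when $\xi'\ge\xi$. Since all rows have the same sum, this means $\xi'=\xi$.

For each label in a selected set, the new points in the box form two chains. Each switch therefore contributes at most $(\sigma+1)+2\sigma\le4\sigma$ points to the answer. It has at most $m(\sigma+1+2\sigma(g-1))\le2\sigma gm$ points in all. This proves (4), and taking $\sigma=D$ gives the counts in (1) and (2).

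Finally, we prove (3). For each cap of $T$, add a point with that cap on pair 1, with $(H,H)$ on every other pair, and with 0 on the last axis if $d$ is odd. These points lie in every query box, and they dominate exactly the data points with $a\notin T$. ∎

We break ties in these inputs as described in Section 1. After that, each data point can be replaced by a *cluster* of $x$ points that form a tiny antichain around it. Each point of the cluster behaves like the original with respect to all query boxes and all points outside the cluster.

### 5.2 A Space Lower Bound

Fix a query cost $t\ge1$, which we may take to be an integer. Let $\alpha=\lceil\log n\rceil$, and choose a prime $s$ with $32\alpha t^2\le s\le64\alpha t^2$. Put $D=s^{r+2}$ and $\Gamma=c_0D$, where $c_0$ is a sufficiently large constant depending on $d$. Assume that

$$\Gamma\le B\le n/\Gamma .$$

Choose distinct polynomials $\varphi_0,\dots,\varphi_{n-1}$ of degree less than $\alpha$ over $\mathbb F_s$. They exist because $s^\alpha\ge n$. Any two agree on fewer than $\alpha$ arguments.

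The columns are the tuples $(z,y_0,\dots,y_r)\in\mathbb F_s^{r+2}$. The label $a$ encodes $(z,y_0,y_2,\dots,y_r)$, and the label $a'$ encodes $(z,y_1)$. For $d=3$, $a$ encodes $(z,y_0)$ and $a'=0$. For $0\le e\le r$, let $T_{e,i}$ be the set of labels with $y_e=\varphi_i(z)$. The sets with $e\ge1$ define the switches. The sets $T_{0,i}$ will be used through Lemma 6(3).

Apply Lemma 6 with clusters of size $x=\lfloor B/s\rfloor$, and with

$$
g=\Big\lfloor\frac n{B\Gamma}\Big\rfloor,\quad m=\Big\lfloor\frac n\Gamma\Big\rfloor\quad(d\ne4),\qquad\qquad
g=\Big\lfloor\Big(\frac n{B\Gamma}\Big)^{1/3}\Big\rfloor,\quad m=\Big\lfloor\frac n{\Gamma g}\Big\rfloor\quad(d=4).
$$

There are at most $ZDx\le n/c_0$ data points and $O(n/c_0)$ auxiliary points, hence at most $n/2$ points in total. The number of queries is

$$Zm^r=\Omega\big(S_d(n,B)/\Gamma^{r+1}\big).\tag{4}$$

For $d=4$, this follows from $Zm^2=\Omega(n^2g/\Gamma^2)$.

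Suppose the points for $T_{0,i_0}$ have been added. The query for row $\rho$ and setting $(i_1,\dots,i_r)$ then reports the clusters of row $\rho$ in the $s$ columns

$$\big(z,\varphi_{i_0}(z),\dots,\varphi_{i_r}(z)\big),\qquad z\in\mathbb F_s.$$

Call the union of these clusters the *core* of $(\rho,i_0,\dots,i_r)$. A core has between $B/2$ and $B$ points, and the whole answer has at most $B+O(D)\le2B$ points. Cores of different rows are disjoint. Cores of different tuples with the same row share fewer than $\alpha$ clusters, and hence at most $\alpha B/s$ points.

**Lemma 7.** *Say that a block serves a core if it contains at least $B/(4t)$ of its points. Every block serves fewer than $8t$ cores.*

*Proof.* If a block served $8t$ cores, then by inclusion–exclusion it would contain at least

$$8t\cdot\frac B{4t}-\binom{8t}2\frac{\alpha B}s>2B-\frac{32\alpha t^2}{s}\,B\ge B$$

points. ∎

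Fix $i_0=0$, and pad the input to $n$ points with points outside all the query boxes. If every query is answered with $t$ blocks, then each of the $Zm^r$ cores is served by some block. By Lemma 7, there are at least $Zm^r/(8t)$ blocks. Since $\Gamma=(t\log n)^{O(1)}$, equation (4) gives the following theorem.

**Theorem 4.** *For every $d\ge3$ there is a constant $c$ such that the following holds for all sufficiently large $n$. Let $t\ge1$ and $L=(t\log n)^c$, and suppose $L\le B\le n/L$. There is a set of $n$ points in $\mathbb R^d$ on which any structure in the indexability model that answers all range skyline queries with $k\le2B$ in $t$ I/Os occupies at least $S_d(n,B)/L$ blocks.*

**Remark.** The proof also allows the bits of a point's record to be scattered over different blocks, as in Tao's weak indivisibility model [22]. It suffices to count bits instead of points in Lemma 7.

### 5.3 An Update Lower Bound

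We use a dynamic version of the indexability model, in the spirit of Yi [23]. The structure consists of blocks of at most $B$ points each and a memory of at most $M$ points. A query may use the memory for free. Updates pay only for the blocks they write, and we regard each write as creating a new block. No bound on space is assumed.

**Theorem 5.** *For every $d\ge3$ there is a constant $c$ such that the following holds for all sufficiently large $n$. Let $t\ge1$ and $L=(t\log n)^c$, and suppose $L\le B\le n/L$ and $M\le n/L$. Consider a dynamic structure that, on at most $n$ points, answers all range skyline queries with $k\le2B$ in $t$ I/Os. On some sequence of at most $n$ updates starting from the empty set, it writes at least $n\cdot S_d(n,B)/L$ blocks.*

*Proof.* Insert the at most $n/2$ points of Section 5.2. Then run $\Phi=\lfloor n/\Gamma\rfloor$ phases. Phase $i_0\in[\Phi]$ inserts the points for $T_{0,i_0}$ given by Lemma 6(3), and then deletes them. Ties are broken once, over all the points that ever appear. The sequence has at most $n/2+2D\Phi\le n$ updates.

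Consider the moment between the insertions and deletions of a phase. At most $4M/B$ rows have $B/4$ or more points in memory. Since $Z=\Omega(n/(B\Gamma))$, this is at most $Z/2$ when $c$ is large enough.

For every other row and every setting, at least $B/4$ points of the core must come from $t$ blocks. One of these blocks serves the core.

Different phases have different cores, so at least $\Phi Zm^r/2$ cores are served over the whole sequence. Lemma 7 applies to all of them together. The number of blocks ever created is therefore at least

$$\frac{\Phi Zm^r}{16t}=\Omega\Big(\frac{n\cdot S_d(n,B)}{t\,\Gamma^{r+2}}\Big),$$

which exceeds $n\cdot S_d(n,B)/L$ for large enough $c$. ∎

Rewriting the structure of Theorem 1, 2 or 3 after each update takes $O(n^\epsilon S_d(n,B))$ writes. For I/O-efficient structures, Theorem 5 is thus tight in this model up to a factor of $n^\epsilon$.

### 5.4 Pointer Machine Bounds

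Following [8], a pointer machine structure is a rooted directed graph of out-degree at most two, with at most one point stored in each node. A query explores the graph from the root and must visit a node for each answer point. Space is the number of nodes, and query time is at least the number of nodes visited.

**Theorem 6.** *Let $d=4$ and $\epsilon>0$. There is a pointer machine structure of size $O(n^{7/3+\epsilon})$ that answers range skyline queries in $O(\log n+k)$ time. Conversely, there is a $\delta>0$ such that query time $n^\delta+\delta k\log n$ requires size $\Omega(n^{7/3-\epsilon})$, even if all queries have $\ell=(-\infty,\dots,-\infty)$.*

*Proof.* **Upper bound.** In Section 4, replace the hash tables and B-trees by balanced search trees, link the lists, and set $\beta=\lceil\log^2n\rceil$. A query visits $O(1+k/\log n)$ cells and spends $O(\log n)$ time searching in each. Merging takes $O(k)$ time in total. The space analysis is unchanged, with $\kappa=O(\log^2n)$.

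**Lower bound.** We may assume $\epsilon\le1$. Let $s$ be a prime in $[n^{\epsilon/6},2n^{\epsilon/6}]$, and set $\alpha=\lceil6/\epsilon\rceil$ and $\delta=\epsilon/(72\alpha^2)$. Choose $n$ distinct polynomials $\varphi_i$ of degree less than $\alpha$ over $\mathbb F_s$.

Use the columns $(z,y_1,y_2)\in\mathbb F_s^3$, where $a$ encodes $(z,y_2)$ and $a'$ encodes $(z,y_1)$. Let $T_{e,i}$ consist of the $s$ labels with $y_e=\varphi_i(z)$. Apply Lemma 6 without clusters, with

$$\sigma=s,\qquad g=\lfloor n^{1/3}/(2s)\rfloor,\qquad m=\lfloor n/(8sg)\rfloor.$$

There are at most $n$ points. The number of queries is

$$Zm^2=\Omega(n^{7/3}/s^3)=\Omega(n^{7/3-\epsilon/2}).$$

Each answer has exactly $s$ data points and at most $9s$ points in all. Two different queries share fewer than $\alpha$ data points.

Since $n^\delta\le s$, a query visits at most $s(1+9\delta\log n)$ nodes. Take the tree along which it first reaches these nodes, and mark one node for each of the $s$ reported data points. In an Euler tour of the tree, divide the first visits to marked nodes into $\lfloor s/\alpha\rfloor\ge s/(2\alpha)$ consecutive groups of $\alpha$, ignoring any remainder. Some group spans at most

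$$b=4\alpha(1+9\delta\log n)$$

steps of the tour. The highest node of this part of the tour reaches all $\alpha$ marked nodes by directed paths of length at most $b$. Assign to the query this highest node and these $\alpha$ marked nodes.

Different queries receive different assignments, because they share fewer than $\alpha$ data points. A node reaches fewer than $2^{b+1}$ nodes within $b$ steps. It is therefore the highest node of at most

$$2^{\alpha(b+1)}=O(n^{36\alpha^2\delta})=O(n^{\epsilon/2})$$

assignments. Hence the graph has $\Omega(n^{7/3-\epsilon})$ nodes. ∎
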